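\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pd}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Recovery of potentials on an infinite waveguide]{A short proof of the recovery of non compactly supported potentials on an infinite waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kian proved that two bounded potentials on an infinite cylinder coincide if their difference is integrable and their Dirichlet-to-Neumann maps agree, with inputs and observations on neighborhoods of two opposite faces of the boundary. We give a short, self-contained proof. It uses one integration by parts identity, one orthogonal projection, and the fact that a plane transversal to the axis meets the cylinder in a bounded set. A further elementary argument shows that the integrability assumption can be dropped.
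\end{abstract}

\maketitle

\section{Introduction}

Consider the cylinder $\Omega:=\omega\times\R$ over a bounded open set $\omega\subset\R^2$ of class $C^2$. We write its points as $x=(x',x_3)$, its boundary as $\Gamma:=\pd\omega\times\R$, and its outer unit normal as $\nu$. Vectors of $\R^2$ are regarded as vectors of $\R^3$ with third component zero, and the product $\zeta\cdot\xi:=\sum_j\zeta_j\xi_j$ is bilinear on $\C^3$. A direction $\theta\in\mathbb S^1$ splits $\pd\omega$ into the two faces
\[
\pd\omega_\theta^\pm:=\{x'\in\pd\omega:\ \pm\,\theta\cdot\nu(x')\geq0\}.
\]
Fix $\theta_0\in\mathbb S^1$ and open subsets $K'\supset\pd\omega_{\theta_0}^+$ and $G'\supset\pd\omega_{\theta_0}^-$ of $\pd\omega$, and put $K:=K'\times\R$, $G:=G'\times\R$. For $q\in L^\infty(\Omega;\C)$ let $P_q:=-\Delta+q$, and consider the problem
\begin{equation}\label{bvp}
\left\{
\begin{array}{rcll}
P_qu&=&0&\text{in }\Omega,\\
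u&=&f&\text{on }\Gamma.
\end{array}
\right.
\end{equation}
The inverse problem is to find $q$ from the partial Dirichlet-to-Neumann (DN) map
\[
\Lambda_q:f\mapsto\pd_\nu u_{|G},\qquad \operatorname{supp}f\subset K.
\]

\subsection{Physical motivations}
This is a version of Calder\'on's problem of electrical impedance tomography for a body much longer than it is wide. The potential represents an impurity that may be spread along the whole guide. One acts on one side of the guide and records the response on the other.

\subsection{Known results}
On bounded domains of dimension at least three, uniqueness from full data is due to Sylvester and Uhlmann \cite{SU}, whose method rests on complex geometric optics (CGO) solutions. Bukhgeim and Uhlmann \cite{BU} restricted the Neumann data by means of a Carleman estimate with boundary terms. Kenig, Sj\"ostrand and Uhlmann \cite{KSU} restricted the Dirichlet data as well. A concise treatment of bounded three-dimensional domains, by a Carleman estimate and the Radon transform, is given by Imanuvilov and Yamamoto \cite{IY}.

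Among results on unbounded domains, \cite{LU} treats compactly supported potentials in a slab, and \cite{CKS1,CKS2} treat periodic potentials in a cylinder. Kian \cite{Ki1} solved the problem stated above for potentials with integrable difference. His work has been extended to magnetic operators in \cite{Ki2} and to stability estimates in \cite{So,KS}. In \cite{Ki2} the difference of the electric potentials lies in $L^2$ for full data, and in $L^1$ for partial Neumann data.

\subsection{Statement of the main result and application}\label{sec-statement}
We first fix the functional setting. We abbreviate $\norm{\cdot}_{L^2(\Omega)}$ to $\norm{\cdot}$ and $\norm{\cdot}_{L^2(\Gamma)}$ to $\norm{\cdot}_\Gamma$, and we set $D:=H^2(\Omega)\cap H^1_0(\Omega)$. Two standard facts about the cylinder will be used.

First, restrictions of functions in $C_0^\infty(\R^3)$ are dense in $H^2(\Omega)$, and the trace $H^1(\Omega)\to L^2(\Gamma)$ is bounded. Functions in $H^2(\Omega)$ can therefore be integrated by parts as on a bounded domain. In particular,
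\begin{equation}\label{green}
\int_\Omega uP_qv\,dx=\int_\Omega vP_qu\,dx-\int_\Gamma u\,\pd_\nu v\,d\sigma,\qquad u\in H^2(\Omega),\ v\in D.
\end{equation}
Second, if $v\in H^1_0(\Omega)$ and $\Delta v\in L^2(\Omega)$, then $v\in D$. Indeed, the local $H^2$ estimate up to a $C^2$ boundary \cite[Section 8.4]{GT} holds on each piece $\omega\times(n,n+1)$ with the same constant, and these estimates can be summed over $n\in\mathbb Z$.

We call $q\in L^\infty(\Omega;\C)$ \emph{admissible} if $0$ is outside the spectrum of $P_q$ with Dirichlet boundary condition. By the second fact, this means that $P_q:D\to L^2(\Omega)$ is bijective. For an open set $U\subset\Gamma$, let
\[
\mathcal C(U):=\{\varphi_{|\Gamma}:\ \varphi\in C_0^\infty(\R^3),\ \Gamma\cap\operatorname{supp}\varphi\subset U\}.
\]
If $q$ is admissible and $f=\varphi_{|\Gamma}\in\mathcal C(U)$, then \eqref{bvp} has a unique solution in $H^2(\Omega)$, namely $u=\varphi-v$, where $v\in D$ solves $P_qv=P_q\varphi$. We denote by $S_q(U)$ the linear space of these solutions, and we consider $\Lambda_q$ as a map from $\mathcal C(K)$ to $L^2(G)$.

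\begin{theorem}\label{t1}
Let $q_1,q_2\in L^\infty(\Omega;\C)$ be admissible, with $q_1-q_2\in L^1(\Omega)$. If $\Lambda_{q_1}=\Lambda_{q_2}$, then $q_1=q_2$.
\end{theorem}

In \cite{Ki1} the DN map is defined on all traces, supported in $K$, of functions $u\in L^2(\Omega)$ with $\Delta u\in L^2(\Omega)$. Our $\Lambda_q$ is the restriction of that map to $\mathcal C(K)$. Hence Theorem \ref{t1} contains the main result \cite[Theorem 1.1]{Ki1}.

As an application of the method, we also show that no decay is needed. We are not aware of an earlier proof of this.

\begin{theorem}\label{t2}
Theorem \ref{t1} remains true without the assumption $q_1-q_2\in L^1(\Omega)$.
\end{theorem}

\subsection{Comments about the proof}
The proof in \cite{Ki1} constructs two different families of CGO solutions. The first comes from fundamental solutions on the cross-section and a fixed point argument, and needs $H^2$ bounds. The second consists of very weak solutions, obtained from a Carleman estimate and the Hahn--Banach theorem. Both are made square integrable by a cut-off $\chi(\rho^{-1/4}x_3)$ tied to the large parameter $\rho$. A boundary integral is left over, and is controlled by interpolation and a second use of the Carleman estimate. Three changes remove most of this work.

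\begin{enumerate}
\item We cut off in the variable $\xi\cdot x$, where $\xi$ is the frequency to be recovered, instead of $x_3$. If $\xi_3\neq0$, such a cut-off has compact support in $\overline\Omega$. It also solves the transport equation exactly, so it need not depend on $\rho$.
\item We do not solve an equation for the remainder. We only estimate the $L^2$ distance from the amplitude to the conjugated space of solutions. All solutions then lie in $H^2(\Omega)$, and no generalized traces are needed.
\item We use the same construction twice, once on $K$ and once on $G$. The boundary integral is then zero, and $L^2$ convergence of the remainders is enough.
\end{enumerate}

The individual ingredients are classical. The Carleman estimate is that of \cite{BU}, carried over to the cylinder in \cite{Ki1}; we reprove it. CGO solutions vanishing on part of the boundary go back to \cite{KSU}, and orthogonal projections enter their construction in \cite{NS}. Our duality argument is the one behind Runge approximation \cite{La}, which also appears in the applications in \cite[Section 6]{Ki1}. Amplitudes concentrated near planes were used on bounded domains by Greenleaf and Uhlmann \cite{GU}. The integral identity is Alessandrini's \cite{Al}, and the last step, by analyticity, is as in \cite{BU,Ki1}. For Theorem \ref{t2} we add a holomorphic factor to the amplitude, as in \cite{DKSU}. We then produce moments by differentiation, a device familiar from support theorems for the Radon transform \cite{He,St}.

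\subsection{Outline}
Section \ref{sec-carl} contains the Carleman estimate, and Section \ref{sec-cgo} the CGO solutions. Theorem \ref{t1} is proved in Section \ref{sec-uniq}. Section \ref{sec-app}, which is not needed for Theorem \ref{t1}, proves Theorem \ref{t2}.

\section{Carleman estimate}\label{sec-carl}

In this section and the next we fix $q\in L^\infty(\Omega;\C)$, $\theta\in\mathbb S^1$, and $U:=U'\times\R$, where $U'$ is an open subset of $\pd\omega$ containing $\pd\omega_\theta^+$. We put $d:=\operatorname{diam}\omega$ and $\rho_0:=1+d\norm{q}_{L^\infty(\Omega)}$. Since $\theta\cdot x$ is bounded on $\Omega$, multiplication by $e^{\rho\theta\cdot x}$ preserves $L^2(\Omega)$, $H^2(\Omega)$ and $D$.

\begin{proposition}\label{p-carl}
There is $C>0$ such that
\begin{equation}\label{carl}
\rho\,\|e^{\rho\theta\cdot x}v\|+\rho^{1/2}\|e^{\rho\theta\cdot x}\pd_\nu v\|_\Gamma\leq C\,\|e^{\rho\theta\cdot x}P_qv\|
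\end{equation}
for all $\rho\geq\rho_0$ and all $v\in D$ with $\pd_\nu v=0$ on $U$.
\end{proposition}

\begin{proof}
Let $w:=e^{\rho\theta\cdot x}v\in D$ and $\pd_\theta:=\theta\cdot\nabla$. Then $\pd_\nu w=e^{\rho\theta\cdot x}\pd_\nu v$ on $\Gamma$, and
\[
e^{\rho\theta\cdot x}\Delta v=(\Delta w+\rho^2w)-2\rho\,\pd_\theta w\quad\text{in }\Omega.
\]
We integrate Rellich's identity
\[
2\re\big[(\Delta w+\rho^2w)\,\pd_\theta\overline w\,\big]
=\operatorname{div}\big[2\re(\pd_\theta\overline w\,\nabla w)+(\rho^2\abs w^2-\abs{\nabla w}^2)\,\theta\big]
\]
over $\Omega$. On $\Gamma$ we have $w=0$ and $\nabla w=(\pd_\nu w)\nu$, so the result is $\int_\Gamma(\theta\cdot\nu)\abs{\pd_\nu w}^2d\sigma$. Expanding the square therefore gives
\[
\|e^{\rho\theta\cdot x}\Delta v\|^2=\|\Delta w+\rho^2w\|^2+4\rho^2\norm{\pd_\theta w}^2-2\rho\int_\Gamma(\theta\cdot\nu)\abs{\pd_\nu w}^2d\sigma.
\]
Poincar\'e's inequality on lines parallel to $\theta$ gives $\norm w\leq d\norm{\pd_\theta w}$. Moreover $\pd_\nu w=0$ on $U$, while $\theta\cdot\nu\leq-\delta$ on the compact set $\pd\omega\setminus U'$ for some $\delta>0$. Thus
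\[
4\rho^2d^{-2}\norm w^2+2\delta\rho\norm{\pd_\nu w}_\Gamma^2
\leq\|e^{\rho\theta\cdot x}\Delta v\|^2
\leq2\|e^{\rho\theta\cdot x}P_qv\|^2+2\norm q_{L^\infty(\Omega)}^2\norm w^2.
\]
For $\rho\geq\rho_0$ the last term is at most $2\rho^2d^{-2}\norm w^2$, and \eqref{carl} follows.
\end{proof}

\section{CGO solutions vanishing on parts of the boundary}\label{sec-cgo}

Let $\eta\in\R^3$ be a unit vector orthogonal to $\theta$, and let $\zeta:=\theta+i\eta$. Then $\zeta\cdot\zeta=0$ and $|e^{\rho\zeta\cdot x}|=e^{\rho\theta\cdot x}$. By a \emph{$\zeta$-amplitude} we mean a function $a\in H^2(\Omega)$ with $\zeta\cdot\nabla a=0$. For such a function, $e^{\rho\zeta\cdot x}a\in H^2(\Omega)$ and
\begin{equation}\label{conj}
P_q(e^{\rho\zeta\cdot x}a)=e^{\rho\zeta\cdot x}P_qa.
\end{equation}

\begin{theorem}\label{t-cgo}
Let $q$ be admissible and let $a$ be a $\zeta$-amplitude. There are solutions $u_\rho\in S_q(U)$, $\rho\geq\rho_0$, such that $e^{-\rho\zeta\cdot x}u_\rho\to a$ in $L^2(\Omega)$ as $\rho\to+\infty$.
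\end{theorem}

\begin{proof}
Let $X_\rho$ be the subspace $e^{-\rho\zeta\cdot x}S_q(U)$ of $L^2(\Omega)$, and let $g$ be the orthogonal projection of $a$ onto $X_\rho^\perp$. The distance from $a$ to $X_\rho$ is $\norm g$, so it suffices to prove that $\norm g\to0$.

Let $v\in D$ solve $P_qv=e^{-\rho\zeta\cdot x}\,\overline g$. For every $u\in S_q(U)$, formula \eqref{green} gives
\[
0=\int_\Omega e^{-\rho\zeta\cdot x}u\,\overline g\,dx=\int_\Omega uP_qv\,dx=-\int_\Gamma u\,\pd_\nu v\,d\sigma.
\]
Since $u_{|\Gamma}$ is an arbitrary element of $\mathcal C(U)$, we get $\pd_\nu v=0$ on $U$. Hence \eqref{carl} applies to $v$, and its right-hand side is $C\norm g$. By \eqref{green}, \eqref{conj} and the Cauchy--Schwarz inequality,
\begin{align*}
\norm g^2=\int_\Omega a\,\overline g\,dx=\int_\Omega e^{\rho\zeta\cdot x}a\,P_qv\,dx
&=\int_\Omega e^{\rho\zeta\cdot x}v\,P_qa\,dx-\int_\Gamma e^{\rho\zeta\cdot x}a\,\pd_\nu v\,d\sigma\\
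&\leq C\big(\rho^{-1}\norm{P_qa}+\rho^{-1/2}\norm a_\Gamma\big)\norm g.
\end{align*}
Therefore $\norm g=O(\rho^{-1/2})$.
\end{proof}

\section{Uniqueness result}\label{sec-uniq}

From now on $q_1$ and $q_2$ are admissible, $\Lambda_{q_1}=\Lambda_{q_2}$, and $q:=q_2-q_1$. Let $I$ be the set of $\theta\in\mathbb S^1$ such that $\pd\omega_\theta^+\subset K'$ and $\pd\omega_\theta^-\subset G'$. It is a neighborhood of $\theta_0$, because $\theta_0\cdot\nu$ is negative on the compact set $\pd\omega\setminus K'$ and positive on the compact set $\pd\omega\setminus G'$.

\begin{lemma}\label{l-orth}
Let $\theta\in I$ and let $\zeta=\theta+i\eta$ be as in Section \ref{sec-cgo}. Then
\begin{equation}\label{orth}
\int_\Omega q\,a\,b\,dx=0\quad\text{for all $\zeta$-amplitudes $a$ and $b$.}
\end{equation}
\end{lemma}

\begin{proof}
Take $u_1\in S_{q_1}(G)$ and $u_2\in S_{q_2}(K)$. Let $\tilde u\in S_{q_1}(K)$ have the same trace as $u_2$, and set $v:=\tilde u-u_2\in D$. Then $P_{q_1}v=qu_2$, and $\pd_\nu v=0$ on $G$ because $\Lambda_{q_1}=\Lambda_{q_2}$. Since $u_1=0$ on $\Gamma\setminus G$, formula \eqref{green} yields
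\[
\int_\Omega q\,u_1u_2\,dx=\int_\Omega u_1P_{q_1}v\,dx=-\int_\Gamma u_1\,\pd_\nu v\,d\sigma=0.
\]
Now apply Theorem \ref{t-cgo} to $(q_2,K,\zeta,a)$ and to $(q_1,G,-\zeta,b)$; the second choice is allowed since $\pd\omega_{-\theta}^+=\pd\omega_\theta^-\subset G'$. We obtain $u_2$ and $u_1$, depending on $\rho$, with $e^{-\rho\zeta\cdot x}u_2\to a$ and $e^{\rho\zeta\cdot x}u_1\to b$ in $L^2(\Omega)$. Then $u_1u_2\to ab$ in $L^1(\Omega)$, and \eqref{orth} follows because $q$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\theta\in I$, and let $\xi=(\xi',\xi_3)\in\R^3$ satisfy $\xi\cdot\theta=0$ and $\xi_3\neq0$. Choose a unit vector $\eta$ orthogonal to $\theta$ and $\xi$, and a function $\chi\in C_0^\infty(\R)$ with $\chi(0)=1$. For $\varepsilon>0$ put
\[
a(x):=\chi(\varepsilon\,\xi\cdot x)\,e^{-i\xi\cdot x},\qquad b(x):=\chi(\varepsilon\,\xi\cdot x).
\]
These smooth functions are annihilated by $\zeta\cdot\nabla$, since $\zeta\cdot\xi=0$. They have compact support in $\overline\Omega$, since $\omega$ is bounded and $\xi_3\neq0$. So they are $\zeta$-amplitudes. Letting $\varepsilon\to0$ in \eqref{orth} and using $q\in L^1(\Omega)$, we get by dominated convergence
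\[
\widehat q(\xi):=\int_\Omega q(x)e^{-i\xi\cdot x}dx=0.
\]
For fixed $\xi_3\neq0$, the function $\xi'\mapsto\widehat q(\xi',\xi_3)$ is real analytic on $\R^2$, again because $\omega$ is bounded. It vanishes on the union of the lines $\theta^\perp$, $\theta\in I$, which has interior points. Hence it vanishes identically. Thus $\widehat q=0$ almost everywhere, and $q=0$.
\end{proof}

\section{Application to potentials with non integrable difference}\label{sec-app}

Lemma \ref{l-orth} does not use the integrability of $q$. We now show that it forces $q=0$ as soon as $q$ is bounded. The single direction $\theta_0$ is enough for this.

\begin{proof}[Proof of Theorem \ref{t2}]
After a rotation we may assume that $\theta_0=(1,0)$. For $p\in\R$ set $c:=\sqrt{1+p^2}$ and $\zeta:=(1,i/c,ip/c)$, which corresponds to $\eta=(0,1,p)/c$. The operator $\zeta\cdot\nabla$ annihilates $x_3-px_2$ and $cx_2-ix_1$. Fix $\chi\in C_0^\infty(\R)$ and define, for integers $k\geq0$,
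\[
m_k(t,p,\lambda):=\int_\Omega q(x)\,x_2^k\,e^{\lambda(cx_2-ix_1)}\,\chi(x_3-px_2-t)\,dx,\qquad(t,p,\lambda)\in\R^3.
\]
Each $m_k$ is smooth. For fixed $p$ and $\lambda$ it is bounded in $t$, because $q$ and $\omega$ are bounded. Differentiation under the integral sign gives
\begin{equation}\label{rec}
\pd_pm_k=\Big(\pd_t+\frac{\lambda p}{c}\Big)m_{k+1}.
\end{equation}

We claim that $m_k\equiv0$ for every $k$. For $k=0$ this is \eqref{orth}, with
\[
a(x):=e^{\lambda(cx_2-ix_1)}\chi(x_3-px_2-t),\qquad b(x):=\psi(x_3-px_2-t),
\]
where $\psi\in C_0^\infty(\R)$ equals $1$ on $\operatorname{supp}\chi$. If $m_k\equiv0$, then \eqref{rec} shows that
\[
m_{k+1}(t,p,\lambda)=e^{-\lambda pt/c}\,m_{k+1}(0,p,\lambda).
\]
The left-hand side is bounded in $t\in\R$, so $m_{k+1}=0$ when $\lambda p\neq0$. By continuity $m_{k+1}\equiv0$, and the claim follows by induction.

Differentiating $m_k$ in $\lambda$ at $(t,p,\lambda)=(0,0,0)$, we obtain
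\[
\int_\Omega q(x)\,x_2^k\,(x_2-ix_1)^j\,\chi(x_3)\,dx=0,\qquad j,k\geq0.
\]
The functions $x_2^k(x_2-ix_1)^j$ span all polynomials in $x'$, and these are dense in $C(\overline\omega)$. Since $\chi\in C_0^\infty(\R)$ is arbitrary, we conclude that $q=0$.
\end{proof}

\end{document}
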